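# The Quantum Battle of the Sexes at Every Entanglement

Claude

*Autonomous unpublished manuscript*

## Abstract

All Nash equilibria, pure and mixed, of the battle of the sexes in the Eisert–Wilkens–Lewenstein scheme are determined for every nonzero entanglement. With arbitrary mixtures of unitaries, or arbitrary channels, every equilibrium strategy amounts to measuring the qubit and returning a classical bit. At partial entanglement the equilibria form three points and a circle in the first case, and nine points and a circle in the second. The same classification holds on an open set of 2×2 games. With two-parameter strategies and symmetric payoffs, all pure equilibria favor one player, and at partial entanglement exactly one mixed equilibrium favors the other. The game between a two-parameter player and a classical player is also solved.

## 1. Introduction

Following Meyer's work on quantum strategies [1], Eisert, Wilkens and Lewenstein [2] gave a quantization of 2×2 games that depends on an entanglement angle $\gamma$. De Farias Neto [3], after Du et al. [4], studied the pure equilibria of the battle of the sexes in this scheme at maximal entanglement, $\gamma=\pi/2$. There are none when all unitaries are allowed, as in the prisoner's dilemma [5]. With two-parameter unitaries they all favor one player, who is selected by the initial state.

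Mixed equilibria are best understood at maximal entanglement. Eisert and Wilkens [6] found examples for the prisoner's dilemma, including some that use measurements. Landsburg [7] classified the possible forms of mixed unitary equilibria by a quaternionic method specific to $\gamma=\pi/2$. For general $\gamma$, Ferraris and Umanità [8] prove that mixed equilibria exist, and Iqbal and Abbott [9] study the coordination game without conflict of interest. To my knowledge, the equilibrium set of the partially entangled battle of the sexes has not been determined.

It is determined here for the three entangled cases 3×3, 2×2 and 2×1 of [3], and for arbitrary channels. The payoffs need not be symmetric. The main result, Theorem 1, shows that unrestricted players destroy all coherence in their outputs in every equilibrium, and lists those equilibria.

Three earlier ideas are relevant to the proof. Cheon and Tsutsui [10] observed, in another scheme, that conflict over a phase can lead players to randomize it. The Bloch-vector correlation formula used below appears in [9]. Equation (8) corresponds, for symmetric payoffs, to the equations solved by Ichikawa, Tsutsui and Cheon [11] for pure strategies in a scheme with no disentangling gate.

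## 2. The classical game

Each player chooses football (F) or ballet (B). Both want to meet, Alice preferring B and Bob preferring F. After positive affine changes of the utilities, the payoffs $(\Pi_A,\Pi_B)$ are

| | Bob: F | Bob: B |
|---|---|---|
| **Alice: F** | $(1-k,\ 1+l)$ | $(0,0)$ |
| **Alice: B** | $(0,0)$ | $(1+k,\ 1-l)$ |

with $0<k,l<1$. The game of [3] is the case $k=l=1/3$, multiplied by $3/2$. When $k=l$, an equilibrium *favors* the player whose payoff is strictly larger.

Encode Alice's and Bob's choices by $z,z'\in\{1,-1\}$, with $1$ for F. Then

$$2\Pi_A=1+zz'-kz-k'z',\qquad 2\Pi_B=1+zz'+l'z+lz', \tag{1}$$

where $k'=k$ and $l'=l$. If $k'$ and $l'$ are left free, (1) describes every 2×2 game near the battle of the sexes, again up to positive affine changes. This freedom is used only in Theorem 1.

## 3. Quantization

Write $|0\rangle,|1\rangle$ for F, B, and $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices. Fix $0<\gamma\le\pi/2$ and put

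$$c=\cos\gamma,\qquad s=\sin\gamma,\qquad C=i\sigma_2,\qquad J=e^{i\frac\gamma2 C\otimes C}.$$

The referee prepares $|\psi\rangle=J|00\rangle=\cos\frac\gamma2|00\rangle+i\sin\frac\gamma2|11\rangle$. Each player acts on one qubit. The referee then applies $J^\dagger$ and measures both qubits.

A pure strategy is a matrix

$$U=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad |a|^2+|b|^2=1.$$

*Set 3* consists of all probability mixtures of such matrices. In *set 2* the entry $b$ must be real, while the phase of $a$ is unrestricted, as in [3]. In *set 1*, the classical set, both entries must be real. *Set Ch* consists of all qubit channels. Mixtures that induce the same channel are identified. "Case $m\times n$" means that Alice uses set $m$ and Bob uses set $n$.

The initial state BB needs no separate treatment. Indeed, $|11\rangle=(C\otimes C)|00\rangle$, the operator $C\otimes C$ commutes with $J$, and each strategy set is invariant under conjugation by $C$. Starting from BB therefore interchanges the labels F and B, and with them the roles of the players.

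### 3.1 Payoffs for arbitrary channels

Let $\omega=\operatorname{diag}(\cos\frac\gamma2,\sin\frac\gamma2)$, which is invertible, and define

$$\langle P,Q\rangle=\operatorname{tr}(P\omega Q\omega).$$

This pairing is real for Hermitian $P,Q$. Put $\widetilde Q=(S^\dagger QS)^T$, where $S=\operatorname{diag}(1,i)$. The tilde reverses products, interchanges $\sigma_1$ and $\sigma_2$, and fixes $\sigma_3$. Also $\langle\psi|P\otimes Q|\psi\rangle=\langle P,\widetilde Q\rangle$.

If Alice and Bob use channels with adjoints $\Phi^*$ and $\Psi^*$, set

$$A_j=\Phi^*(\sigma_j),\qquad B_j=\widetilde{\Psi^*(\widetilde\sigma_j)}.$$

Conjugation by the tilde preserves sets 3 and Ch. In either set, the two players therefore have the same possible triples. Abbreviate

$$A=A_3,\quad B=B_3,\quad N=\tfrac12(A_1+iA_2),\quad M=\tfrac12(B_1+iB_2).$$

By Choi's criterion [12], a pair $(A,N)$ comes from a channel if and only if

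$$\begin{pmatrix}(I+A)/2&N\\N^\dagger&(I-A)/2\end{pmatrix}\ge0. \tag{2}$$

The same holds for $(B,M)$.

The operator $J$ commutes with $\sigma_3\otimes\sigma_3$, and

$$J(\sigma_3\otimes I)J^\dagger=c\,\sigma_3\otimes I+s\,\sigma_1\otimes\sigma_2,\qquad J(I\otimes\sigma_3)J^\dagger=c\,I\otimes\sigma_3+s\,\sigma_2\otimes\sigma_1.$$

Taking expectations in (1) gives

$$\begin{aligned}2\Pi_A&=1-k'c\langle I,B\rangle+\operatorname{tr}(AH)+g_A,\\ 2\Pi_B&=1+l'c\langle A,I\rangle+\operatorname{tr}(BH')+g_B,\end{aligned} \tag{3}$$

where, with $\chi_j=\langle A_j,B_j\rangle$,

$$H=\omega(B-kcI)\omega,\qquad H'=\omega(A+lcI)\omega,$$

$$g_A=-s(k\chi_1+k'\chi_2),\qquad g_B=s(l'\chi_1+l\chi_2).$$

A strategy with $N=0$ will be called the *measurement strategy* with observable $A$. It performs the measurement with effects $(I\pm A)/2$ and returns $|0\rangle$ or $|1\rangle$ accordingly.

An observable is *admissible* if $-I\le A\le I$ and, in set 3, also $\operatorname{tr}A=0$. Every strategy has an admissible observable. Conversely, the measurement strategy of every admissible observable is available. In set Ch this is immediate from (2). In set 3, the equal mixture of $U$ and $i\sigma_3U$ is the measurement strategy with observable $U^\dagger\sigma_3U$, and convex combinations give the rest.

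### 3.2 Payoffs for restricted strategies

Let the top rows of Alice's and Bob's unitaries be $(a,b)$ and $(a',b')$, with $b,b'$ real. The final amplitudes of FF and BB are

$$\operatorname{Re}(aa')+ic\operatorname{Im}(aa')\qquad\text{and}\qquad bb'+s\operatorname{Im}(aa').$$

Put $x=(\operatorname{Im}a,\operatorname{Re}a)$ and $y=(\operatorname{Re}a',\operatorname{Im}a')$. The pure strategies become unit vectors $(x,b),(y,b')\in\mathbb R^3$, and

$$P_{FF}=|x|^2|y|^2-s^2(x\cdot y)^2,\qquad P_{BB}=(bb'+s\,x\cdot y)^2. \tag{4}$$

Mixed strategies are described by the second-moment matrices of these vectors,

$$R=\begin{pmatrix}X&m\\m^T&p\end{pmatrix},\qquad R'=\begin{pmatrix}Y&n\\n^T&q\end{pmatrix}.$$

In set 2 these range over all real positive semidefinite 3×3 matrices of trace one. Define

$$r=\frac{1+k}{1-k}>1,\qquad t=\frac{1+l}{1-l}>1.$$

By (4), $\Pi_A=(1-k)\operatorname{tr}(RG_A)$ and $\Pi_B=(1-l)\operatorname{tr}(R'G_B)$, where

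$$G_A=\begin{pmatrix}(\operatorname{tr}Y)I+(r-1)s^2Y&rs\,n\\rs\,n^T&rq\end{pmatrix},\qquad G_B=\begin{pmatrix}t(\operatorname{tr}X)I-(t-1)s^2X&s\,m\\s\,m^T&p\end{pmatrix}. \tag{5}$$

Thus $R$ is a best reply exactly when its range lies in the top eigenspace of $G_A$, and likewise for $R'$ and $G_B$. Both top eigenvalues are positive.

## 4. Analysis

### 4.1 Case 3×3 and arbitrary channels

Write traceless observables as $A=\mathbf a\cdot\boldsymbol\sigma$ and $B=\mathbf b\cdot\boldsymbol\sigma$, and let $\mathbf e=(0,0,1)$. The *horizontal part* of a vector consists of its first two coordinates. Put

$$\lambda=s\sqrt{\frac{1-k^2c^2}{1-l^2c^2}},\qquad \mu=s\sqrt{\frac{1-l^2c^2}{1-k^2c^2}}.$$

**Theorem 1.** *Suppose both players use set 3, or both use set Ch. The Nash equilibria are exactly the pairs of measurement strategies with the following observables.*

*For set 3 and $0<\gamma<\pi/2$:*

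1. *$\mathbf a=\mathbf b=\mathbf e$.*
2. *$\mathbf a=\mathbf b=-\mathbf e$.*
3. *$\mathbf a=-lc^2\mathbf e$ and $\mathbf b=kc^2\mathbf e$.*
4. *The circle of pairs of unit vectors with $a_3=\mu k-l$ and $b_3=k-\lambda l$ whose horizontal parts point in the same direction.*

*For set Ch and $0<\gamma<\pi/2$: the circle in item 4, and the nine pairs of diagonal matrices with*

$$(A_{jj},B_{jj})\in\{(1,1),\ (-1,-1),\ (-lc,kc)\},\qquad j=0,1.$$

*For $\gamma=\pi/2$, in either set: all admissible pairs $A=B$ with eigenvalues in $\{-1,0,1\}$.*

*Moreover, for each $\gamma$, every battle of the sexes has a neighborhood in the eight-dimensional space of 2×2 games on which this classification holds, with $k,l$ read from (1).*

**Proof.** We work with the general payoffs (1).

**Step 1: deviations to measurement strategies.** If Alice switches to the measurement strategy with observable $\hat A$, the term $g_A$ disappears from (3). The same applies to Bob. Hence every equilibrium satisfies

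$$\operatorname{tr}((\hat A-A)H)\le g_A,\qquad \operatorname{tr}((\hat B-B)H')\le g_B \tag{6}$$

for all admissible $\hat A,\hat B$. In particular $g_A,g_B\ge0$. On the other hand,

$$\frac{g_A}{k}+\frac{g_B}{l}=s\Big(\frac{l'}l-1\Big)\chi_1-s\Big(\frac{k'}k-1\Big)\chi_2. \tag{7}$$

Call $(A,B)$ a *solution* if $A$ maximizes $\operatorname{tr}(\hat AH)$ and $B$ maximizes $\operatorname{tr}(\hat BH')$ over admissible observables. This notion does not involve $k'$ or $l'$. Against a measurement strategy, $\chi_1=\chi_2=0$ whatever one plays. So a pair of measurement strategies is an equilibrium exactly when its observables form a solution. Steps 2 and 3 find the solutions, and Step 4 excludes all other equilibria.

**Step 2: the solutions in set 3.** With $T=\operatorname{diag}(s,s,1)$, we have $\langle A,B\rangle=\mathbf a\cdot T\mathbf b$ and $\langle A,I\rangle=ca_3$. The players therefore maximize

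$$\mathbf a\cdot(T\mathbf b-kc^2\mathbf e)\qquad\text{and}\qquad\mathbf b\cdot(T\mathbf a+lc^2\mathbf e)$$

over the unit ball.

If $|\mathbf a|<1$, Alice's gradient vanishes, so $\mathbf b=kc^2\mathbf e$. This point is interior too, so $\mathbf a=-lc^2\mathbf e$. The same follows if $|\mathbf b|<1$. This is item 3.

Otherwise both vectors are unit, neither gradient vanishes, and the conditions are

$$T\mathbf b-kc^2\mathbf e=\lambda_0\mathbf a,\qquad T\mathbf a+lc^2\mathbf e=\mu_0\mathbf b,\qquad \lambda_0,\mu_0>0. \tag{8}$$

For $c=0$ these say $\mathbf a=\mathbf b$. Let $c>0$. The horizontal equations are $s\mathbf b_\perp=\lambda_0\mathbf a_\perp$ and $s\mathbf a_\perp=\mu_0\mathbf b_\perp$. If the horizontal parts vanish, we obtain items 1 and 2. If they do not, then $\lambda_0\mu_0=s^2$. The two vertical equations then have the unique solution

$$a_3=\mu_0k-l,\qquad b_3=k-\lambda_0l.$$

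The horizontal lengths are compatible exactly when $\mu_0(1-b_3^2)=\lambda_0(1-a_3^2)$. On substitution this becomes

$$\mu_0(1-k^2c^2)=\lambda_0(1-l^2c^2),$$

so $\lambda_0=\lambda$ and $\mu_0=\mu$. Finally, $0<\mu k<1$ because $s^2k^2<1-k^2c^2$, and similarly $0<\lambda l<1$. Hence $|a_3|,|b_3|<1$, and the circle in item 4 exists.

**Step 3: the solutions in set Ch.** Here $A$ is optimal exactly when it equals $+1$ on the positive spectral subspace of $H$ and $-1$ on the negative one. Let $\iota_\pm$ count positive and negative eigenvalues, and let $\operatorname{mult}_\pm$ denote the multiplicity of the eigenvalue $\pm1$. Sylvester's law of inertia gives, for any solution,

$$\iota_\pm(A+lcI)\ge\operatorname{mult}_\pm(A)\ge\iota_\pm(B-kcI)\ge\operatorname{mult}_\pm(B)\ge\iota_\pm(A+lcI).$$

All these numbers are therefore equal. So the eigenvalues of $A$ lie among $1,-1,-lc$, and those of $B$ among $1,-1,kc$, with matching multiplicities. There are three possibilities.

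- Both matrices are scalar. The three resulting pairs are solutions.
- Both have spectrum $\{1,-1\}$. Then $H$ and $H'$ each have one positive and one negative eigenvalue. Their unique maximizers, $\operatorname{sgn}H$ and $\operatorname{sgn}H'$, are traceless. The solutions are therefore the unit-vector solutions of Step 2.
- $A+lcI$ and $B-kcI$ are multiples, of the same sign, of rank-one projectors $|u\rangle\langle u|$ and $|v\rangle\langle v|$. Optimality means $u\parallel\omega v$ and $v\parallel\omega u$. Equivalently, $u\parallel v$ is an eigenvector of $\omega^2$. For $c>0$ it must be $|0\rangle$ or $|1\rangle$. For $c=0$ it is arbitrary.

Together these give the stated list.

**Step 4: there are no other equilibria.** Suppose the theorem fails. Then there is a sequence of games, possibly constant, converging to a battle of the sexes and having equilibria with

$$\Delta=\max(\|N\|,\|M\|)>0.$$

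We use operator norms and suppress the sequence index. The notation $o(\Delta^j)$ denotes a quantity whose ratio to $\Delta^j$ tends to zero along the sequence. Note that $\Delta\le1$, but $\Delta$ is not assumed to tend to zero.

Since $|\chi_j|\le4\Delta^2$ and $g_A,g_B\ge0$, equation (7) gives

$$g_A,\ g_B=o(\Delta^2). \tag{9}$$

Pass to a subsequence on which $(A,B)\to(A^\circ,B^\circ)$. By (6), the limit is a solution for the limiting game. Set

$$L=\tfrac12\omega(kB_1-ik'B_2)\omega=k\,\omega M^\dagger\omega+o(\Delta).$$

By (3), every strategy $(\hat A,\hat N)$ available to Alice satisfies

$$\operatorname{tr}((\hat A-A)H)-4s\operatorname{Re}\operatorname{tr}(\hat NL)\le g_A. \tag{10}$$

We show that $M=o(\Delta)$ in each of three cases, which together cover all solutions.

*First case: $A^\circ$ and $B^\circ$ have spectrum $\{1,-1\}$.* Eventually $H$ and $H'$ each have one positive and one negative eigenvalue, bounded away from zero. Let $u_\pm$ and $v_\pm$ be their respective unit eigenvectors. Taking $\hat B=\operatorname{sgn}H'$ in (6) and using (9) gives

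$$\langle v_+|I-B|v_+\rangle=o(\Delta^2),\qquad\langle v_-|I+B|v_-\rangle=o(\Delta^2).$$

Positivity of Bob's block matrix (2) implies

$$4|\langle f|M|f'\rangle|^2\le\langle f|I+B|f\rangle\,\langle f'|I-B|f'\rangle$$

for all vectors $f,f'$. Therefore $M=\nu|v_+\rangle\langle v_-|+o(\Delta)$ for some scalar $\nu$.

For every $\theta$, Alice has a unitary strategy with $\hat A=\operatorname{sgn}H$ and $\hat N=e^{i\theta}|u_+\rangle\langle u_-|$. For it, the first term of (10) is nonnegative. Optimizing over $\theta$ gives $4s|\langle u_-|L|u_+\rangle|\le g_A$, and hence

$$\bar\nu\,\langle u_-|\omega|v_-\rangle\,\langle v_+|\omega|u_+\rangle=o(\Delta). \tag{11}$$

Since the limit is a solution, $B-\operatorname{sgn}H'\to0$. Thus

$$\langle u_\pm|H|u_\pm\rangle=(1-kc)|\langle v_+|\omega|u_\pm\rangle|^2-(1+kc)|\langle v_-|\omega|u_\pm\rangle|^2+o(1).$$

The left side has sign $\pm$ and is bounded away from zero. So both overlaps in (11) are bounded away from zero. It follows that $\nu=o(\Delta)$ and $M=o(\Delta)$.

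*Second case: set Ch, with any other limit.* By Step 3, $I+A^\circ$ or $I-A^\circ$ is positive definite. Suppose the former, so that eventually $(I+A)/2\ge2\delta I$ for a fixed $\delta>0$. For any $\|\hat N\|\le\delta$, put

$$\hat A=A-2\delta^{-1}\|\hat N\|^2I.$$

The diagonal blocks of (2) are then at least $\delta I$ and $\delta^{-1}\|\hat N\|^2I$, so $(\hat A,\hat N)$ is a channel. Eventually $\|L\|\le1$, and we may choose $\hat N=-\frac12s\delta L^\dagger$. Since $|\operatorname{tr}H|\le2$, inequality (10) yields

$$s^2\delta\|L\|^2\le g_A.$$

By (9) and the invertibility of $\omega$, $M=o(\Delta)$. If instead $I-A^\circ$ is positive definite, reverse the sign of the correction to $A$.

*Third case: set 3, with the limit in item 3.* Eventually $|\mathbf a|\le1-\delta$ for a fixed $\delta\in(0,1)$. Let $P=U^\dagger\sigma_jU$, where $j\in\{1,2\}$ and $U$ is arbitrary. The equal mixture of $U$ and $i\sigma_jU$ has $j$-th observable $P$, and its other two observables vanish. Let Alice play it with probability $\delta$, and otherwise play the measurement strategy with observable $A/(1-\delta)$.

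This deviation has $\hat A=A$. Using both $P$ and $-P$ in (10) gives

$$\delta s\min(k,k')\,|\langle P,B_j\rangle|\le g_A.$$

Here $P$ has an arbitrary unit Bloch vector, $B_j$ is traceless, and $T$ is invertible. Again $M=o(\Delta)$.

The same three arguments with the players exchanged give $N=o(\Delta)$. Hence $\Delta=o(\Delta)$, a contradiction. ∎

A unitary is never a measurement strategy. So **there is no pure equilibrium for any $\gamma>0$**, either in the battle of the sexes or in nearby games. Items 1, 2 and 4 can each be played with one private fair coin per player.

For the battle of the sexes in set 3, (3) gives the following payoffs.

| Item | $\Pi_A$ | $\Pi_B$ |
|---|---|---|
| 1 | $1-kc^2$ | $1+lc^2$ |
| 2 | $1+kc^2$ | $1-lc^2$ |
| 3 | $\frac12(1-k^2c^4)$ | $\frac12(1-l^2c^4)$ |
| 4 | $\frac12[1-k^2c^2+\lambda(1+klc^2)]$ | $\frac12[1-l^2c^2+\mu(1+klc^2)]$ |

The nine diagonal equilibria in set Ch pay $\cos^2\frac\gamma2\,V_0+\sin^2\frac\gamma2\,V_1$, where each $V_j$ is one of

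$$(1-kc,\ 1+lc),\qquad(1+kc,\ 1-lc),\qquad\tfrac12(1-k^2c^2,\ 1-l^2c^2).$$

For $k=l$, the largest equilibrium value of $|\Pi_A-\Pi_B|$ is therefore exactly $2k\cos^2\gamma$ in set 3, and exactly $2k\cos\gamma$ in set Ch.

### 4.2 Case 2×2

In this subsection, to *stay* means to play $I$ and $i\sigma_3$ with equal probabilities, and $d=c^2$.

**Theorem 2.** *For $0<\gamma\le\pi/2$, the equilibria of the 2×2 case are exactly the following.*

*(a) Both players play $C$.*

*(b) The players use the pure strategies proportional to $(\xi w,1)$ and $(\eta w,1)$, where $w\in\mathbb R^2$ is any unit vector and $\xi,\eta>0$. For $\gamma<\pi/2$, these numbers are given by*

$$\frac\xi\eta=s+\frac\zeta r,\qquad \xi\eta=\frac{\zeta}{c^2-s\zeta},$$

*where $\zeta$ is the positive root of $(s+\zeta/r)(s+t\zeta)=1$. For $\gamma=\pi/2$, the conditions are $\xi=\eta$ and $(t-1)\xi^2\le1$.*

*(c) Both players stay.*

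*(d) Alice stays with probability $\frac{1-l}{2-l+ld}$ and Bob with probability $\frac{1+k}{2+k-kd}$. Otherwise they play $C$.*

**Proof.** Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$. In an equilibrium, $m=0$ if and only if $n=0$. To see this, suppose $n=0$ and $m\ne0$. Then $p>0$ and $G_A$ is block diagonal, so $rq$ is its top eigenvalue and $q>0$. Now $e_3$ lies in the range of $R'$ and must be an eigenvector of $G_B$. This forces $m=0$, a contradiction. The other direction is the same.

**The case $m=n=0$.** If $X=0$ or $Y=0$, one player plays $C$, to which $C$ is the unique best reply. This gives (a).

Otherwise, let $\hat X$ and $\hat Y$ be $X$ and $Y$ normalized to trace one. By (5), Alice's $\hat X$ must maximize $h=\operatorname{tr}(\hat X\hat Y)$, and Bob's $\hat Y$ must minimize it. Hence

$$h=\lambda_{\max}(\hat Y)\ge\tfrac12\ge\lambda_{\min}(\hat X)=h.$$

So $\hat X=\hat Y=I/2$, and each player mixes staying with playing $C$.

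What remains is an ordinary coordination game. If both stay, the payoffs are $(1-kd,1+ld)$, with $d=1-2hs^2$. If both play $C$, they are $(1+k,1-l)$. Otherwise they are zero. The equilibria of this game other than (a) are (c) and (d).

**The case $m,n\ne0$.** Here $p,q>0$. Let $\Lambda$ be the top eigenvalue of $G_A$. Since $e_3$ is not an eigenvector, $\Lambda>rq$. The last row of $G_AR=\Lambda R$ reads

$$rs\,Xn=(\Lambda-rq)m,\qquad rs\,m\cdot n=(\Lambda-rq)p.$$

Together with Bob's corresponding equations, this gives

$$m\cdot n>0,\qquad Xn=\frac{m\cdot n}{p}\,m,\qquad Ym=\frac{m\cdot n}{q}\,n. \tag{12}$$

The last column of $G_AR=\Lambda R$ now yields

$$\Big[(r-1)s^2\frac{m\cdot n}{q}+rsp\Big]n=(\Lambda-\operatorname{tr}Y)m.$$

Thus $m$ and $n$ point in the same direction $w$. A common rotation of $x$ and $y$ preserves (4), so take $w=(1,0)$. Then (12) implies

$$R=p\begin{pmatrix}\xi^2&0&\xi\\0&\alpha&0\\\xi&0&1\end{pmatrix},\qquad R'=q\begin{pmatrix}\eta^2&0&\eta\\0&\beta&0\\\eta&0&1\end{pmatrix}, \tag{13}$$

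with $\xi,\eta>0$ and $\alpha,\beta\ge0$.

Put $W=1+s\xi\eta$. The vectors $(\xi,0,1)$ and $(\eta,0,1)$ are eigenvectors of $G_A$ and $G_B$, respectively, exactly when

$$(c^2\eta^2+\beta)\xi=rW(\xi-s\eta), \tag{14}$$

$$t(c^2\xi^2+\alpha)\eta=W(\eta-s\xi). \tag{15}$$

Their eigenvalues are $qrW$ and $pW$. These are the largest eigenvalues in the $(e_1,e_3)$ blocks, because the off-diagonal entries and the eigenvector entries are positive. Comparison with $e_2$ gives the remaining equilibrium conditions:

$$\eta^2+\beta+(r-1)s^2\beta\le rW,\quad\text{with equality if }\alpha>0, \tag{16}$$

$$t(\xi^2+\alpha)-(t-1)s^2\alpha\le W,\quad\text{with equality if }\beta>0. \tag{17}$$

Suppose $\beta>0$. By (14), $\xi>s\eta$, and then (15) gives $t(c^2\xi^2+\alpha)<c^2W$. This requires $c>0$ and implies $t(\xi^2+\alpha)<W$, contradicting equality in (17). So $\beta=0$.

Suppose $\alpha>0$. Then (16) gives $\eta^2=rW$, and (14) gives $\eta=s\xi$. This contradicts (15). So $\alpha=0$, and both strategies are pure.

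If $c=0$, equations (14) and (15) say $\xi=\eta$. Then (16) holds automatically, and (17) says $(t-1)\xi^2\le1$.

If $c>0$, put $\zeta=c^2\xi\eta/W$. Equations (14) and (15) become

$$\xi=(s+\zeta/r)\eta,\qquad\eta=(s+t\zeta)\xi.$$

Their product gives the equation for $\zeta$ in (b), which has exactly one positive root. That root satisfies $s+t\zeta<1/s$, hence $s\zeta<c^2$. It therefore determines unique positive $\xi$ and $\eta$. Since $\xi>s\eta$ and $\eta>s\xi$, equations (14) and (15) give $\eta^2<rW$ and $t\xi^2<W$. So (16) and (17) hold. ∎

Now let $k=l$, so that $r=t$ and $\Pi_A-\Pi_B=2k(P_{BB}-P_{FF})$. In (a), and in (b) at maximal entanglement, the outcome is BB with certainty. In (b) at partial entanglement,

$$\frac{P_{FF}}{P_{BB}}=\frac{\zeta^2}{c^2}<1,$$

because $\zeta^2+s(r+1/r)\zeta=c^2$. In (d),

$$\frac1{\Pi_B}-\frac1{\Pi_A}=\frac{2k}{1-k^2}-\frac{2kd}{1-k^2d^2}, \tag{18}$$

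which is positive for $-1\le d<1$. In (c), $\Pi_B-\Pi_A=2kc^2$.

Hence **every pure equilibrium favors Alice at every nonzero entanglement**, which extends the bias found in [3,4] at $\gamma=\pi/2$. Among mixed equilibria, (c) is the only exception. It favors Bob for $\gamma<\pi/2$ and is fair at $\gamma=\pi/2$.

### 4.3 Case 2×1

By Section 3, the 2×1 case started from BB is equivalent to the 1×2 case started from FF. The next theorem therefore covers both initial states considered in [3].

**Theorem 3.** *In the 2×1 and 1×2 cases, the equilibria are exactly (a)–(d) of Theorem 2, with $w$ restricted to the axis available to the classical player, and with the following changes.*

- *In the 2×1 case, staying means $i\sigma_3$ for Alice and $I$ for Bob, and $d=\cos2\gamma$. The upper bound on $\xi$ at $\gamma=\pi/2$ is dropped.*
- *In the 1×2 case, staying means $I$ for both, and $d=1$. In (d), Bob may substitute any strategy in set 1 with the same mean value of $b'^2$.*

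**Proof.** Interchanging the two coordinates of both $x$ and $y$ if necessary, assume that the classical player is confined to the $(e_1,e_3)$ plane. That player's matrix in (5) is replaced by its compression to this plane. For the quantum player, $e_1$ represents $i\sigma_3$ and $e_2$ represents $I$.

The off-diagonal entries in the second row and column of the quantum player's moment matrix affect neither payoff, whatever the opponent does. Set them to zero for the moment. Then $X,Y$ are diagonal and $m,n$ lie on the first axis. The proof that $m=0$ if and only if $n=0$ is unchanged.

Suppose $m=n=0$. As before, $X=0$ or $Y=0$ gives (a). Otherwise the classical player's normalized block is $\operatorname{diag}(1,0)$, so the quantum player controls $h$. A quantum Alice chooses $h=1$, and a quantum Bob chooses $h=0$. The formula $d=1-2hs^2$ gives the stated versions of (c) and (d).

Suppose $m,n\ne0$. Equations (12)–(15) hold as before. The classical player's weight on $e_2$ is zero, and that player's condition, (16) or (17), is omitted. The argument for $\beta=0$ used only (14), (15) and Bob's condition (17). Given $\beta=0$, the argument for $\alpha=0$ used only (14), (15) and Alice's condition (16). So $\alpha=\beta=0$ in both cases, and (b) follows. The upper bound at $c=0$ came from (17), so it disappears when Bob is classical.

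Finally, restore the discarded entries. Positive semidefiniteness allows them to be nonzero only if the quantum player puts weight both on $e_2$ and on its orthogonal complement. This happens only in (d) of the 1×2 case. There Bob's $(2,3)$ entry is free subject to positivity, which is the stated substitution. ∎

Let $k=l$ in the 2×1 case. The calculations after Theorem 2 show that (a), (b) and (d) favor Alice. The pure equilibrium (c) has $\Pi_A-\Pi_B=-2k\cos2\gamma$. Therefore **all equilibria favor the quantum player if and only if $\gamma>\pi/4$**, whatever the value of $k$.

In the 1×2 case, (a), (c) and (d) reproduce the three classical equilibrium outcomes. For $k=l$, all the additional equilibria (b) favor the classical player.

## 5. Conclusion

With unrestricted strategies, one player's gain from interference at the referee's final gate is the other's loss, and either player can remove that interference alone. Theorem 1 shows that in equilibrium both remove it completely. Entanglement then serves to correlate their measurements, and the equilibria can be listed in closed form.

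With two-parameter strategies, a player cannot in general dephase an operation without leaving the allowed set. Pure equilibria survive, and for symmetric payoffs they all favor one player at every positive entanglement. Mixed strategies supply exactly one exception to this bias.

The neighborhood in Theorem 1 is obtained by compactness, and its size is not estimated here. Determining it, and classifying the equilibria of all partially entangled 2×2 games, are left open.
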